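\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newcounter{constr}
\newcommand{\construction}[2]{\refstepcounter{constr}\label{#1}\subsection*{Construction \theconstr\ (#2)}}
\newcommand{\h}{\mathcal H}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Three colors and forbidden triangles:\\ a short proof of the Axenovich--Snyder--Weber bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The multicolor Erd\H{o}s--Hajnal conjecture predicts that an edge-coloring of $K_n$ avoiding a fixed pattern has a clique of polynomial size that misses a color. Axenovich, Snyder, and Weber estimated the size of this clique for three colors and every family of at most three forbidden colored triangles.

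We give a shorter proof of their bounds. Two bounds on triangle-free graphs replace the passage to colorings with blocks of equal size, and two observations, on monochromatic triangles and on shortest odd cycles, replace most of the case analysis. The new arguments also close the logarithmic gaps for nine families. One of the exact values is corrected.
\end{abstract}

\section*{Introduction}

Every red/blue coloring of the edges of $K_n$ has a monochromatic clique of logarithmic size \cite{ES}, and a random coloring has nothing larger \cite{E}. Erd\H{o}s and Hajnal \cite{EH} conjectured that the size becomes polynomial once a fixed colored clique is forbidden. With more colors, their conjecture asks for a clique of polynomial size on which some color is absent.

Axenovich, Snyder, and Weber \cite{ASW} studied this problem quantitatively for triangles and three colors. We use their terminology. A \emph{coloring} gives each edge of $K_n$ one of the colors $r,b,y$ (red, blue, yellow). A \emph{pattern} is a colored triangle; for example, $rrb$ has two red edges and a blue one, and $rby$ is the \emph{rainbow} pattern. A vertex set is \emph{two-colored} if it spans at most two colors, and $h_2(c)$ is the largest size of such a set in the coloring $c$. For a family $\h$ of patterns, put
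\[
h_2(n,\h)=\min\{h_2(c): c\text{ is a coloring of $K_n$ containing no pattern from }\h\}.
\]
This function is nondecreasing in $n$ and in $\h$, and permuting the colors does not change it.

Two graph parameters also appear. Let $G^2$ join the pairs of vertices at distance at most two in $G$. Let $f(n)$ be the minimum of $\max\{\alpha(G),\omega(G^2)\}$ over triangle-free graphs on $n$ vertices, and let $g(n)$ be the minimum of $\alpha(G)$ over graphs on $n$ vertices with no $C_3$ and no $C_5$.

\begin{theorem}\label{main}
The bounds in Tables \ref{t1}--\ref{t3} hold for $n\ge3$. Up to a permutation of the colors, the tables list every family of one, two, or three patterns. Moreover,
\[
f(n)\le h_2(n,\{rrr,rrb\})\le 2f(n),\qquad g(n)\le h_2(n,\{rrr,rrb,yyr\})\le 2g(n).
\]
\end{theorem}

In each row, the lemma gives the lower bound and the construction gives the upper bound. The entry for $\{rby\}$ is a theorem of Fox, Grinshpun, and Pach \cite{FGP}. As in \cite{ASW}, it is only quoted, and nothing below depends on it. All other entries are proved here, without using any result of \cite{ASW}.

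\begin{table}[H]\centering\small
\begin{tabular}{l|l|l|l}
$\h$ & $h_2(n,\h)$ & Lemma & Construction\\ \hline\hline
$\{rby\}$ & $\Theta(n^{1/3}\log^2n)$ & \cite{FGP} & \cite{FGP}\\
$\{rrr\}$ & $\Theta(\sqrt{n\log n})$ & \ref{rrr} & \ref{chrom}\\
$\{rrb\}$ & $\ceil{\sqrt n}$ & \ref{rrb} & \ref{cart}(a)\\ \hline
\end{tabular}
\caption{One pattern.}\label{t1}
\end{table}

\begin{table}[H]\centering\small
\begin{tabular}{l|l|l|l}
$\h$ & $h_2(n,\h)$ & Lemma & Construction\\ \hline\hline
$\{rrb,rry\},\{rrb,bbr\},\{rrb,bby\},\{rry,bby\}$ & $\ceil{\sqrt n}$ & \ref{rrb} & \ref{cart}(a)\\
$\{rrr,bbr\},\{rrr,bby\}$ & $\Theta(\sqrt{n\log n})$ & \ref{rrr} & \ref{chrom}\\
$\{rrr,bbb\},\{rrr,rrb\}^*$ & $\Theta(\sqrt{n\log n})$ & \ref{rrr} & \ref{split}\\ \hline
$\{rby,rrb\}$ & $\Theta(\sqrt n)$ & \ref{rrb} & \ref{lex}(a)\\
$\{rby,rrr\}^*$ & $\Theta(n^{2/3}\log^{1/3}n)$ & \ref{gal1} & \ref{lex}(e)\\ \hline
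\end{tabular}
\caption{Two patterns. A star marks a family for which \cite{ASW} leaves a logarithmic gap.}\label{t2}
\end{table}

\begin{table}[H]\centering\small
\begin{tabular}{l|l|l|l}
$\h$ & $h_2(n,\h)$ & Lemma & Constr.\\ \hline\hline
$\{rrb,rry,bbr\},\{rrb,rry,bby\}$ & $\ceil{\sqrt n}$ & \ref{rrb} & \ref{cart}(a)\\
$\{rrr,bbr,bby\}$ & $\Theta(\sqrt{n\log n})$ & \ref{rrr} & \ref{chrom}\\
$\{rrr,bbb,rrb\}^*,\{rrr,rrb,bbr\}^*$ & $\Theta(\sqrt{n\log n})$ & \ref{rrr} & \ref{split}\\
$\{rrr,rrb,bby\}$ & $\Omega(\sqrt{n\log n})$, $O(n^{2/3}\log^{1/3}n)$ & \ref{rrr} & \ref{cart}(c)\\
$\{rrr,rrb,yyb\}^*$ & $\Theta(n^{2/3}\log^{1/3}n)$ & \ref{local} & \ref{lex}(f)\\
$\{rrr,rrb,yyr\}$ & $\Omega(n^{2/3}\log^{1/3}n)$, $O(n^{3/4}\log n)$ & \ref{local} & \ref{dist}\\
$\{rrr,rrb,rry\},\{rrr,bbr,yyr\},\{rrb,bbr,yyr\}$ & $\ceil{n/2}$ & \ref{half} & \ref{cart}(b)\\
$\{rrr,bby,yyb\}$ & $\ceil{n/2}$ & \ref{half} & \ref{cart}(b)\\
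$\{rrb,bby,yyr\}$ & $\ceil{n/2}$, but $3$ if $n=7$ & \ref{half}, \ref{rrb} & \ref{cart}(b), \ref{hept}\\
$\{bbb,rrb,yyr\}$ & $\varphi(n)$ & \ref{seven} & \ref{hept}\\
$\{rrr,bbb,rry\}$ & $\ceil{2n/5}$, plus $1$ if $n=5,10$ & \ref{easy} & \ref{pent}\\
$\{rrr,bbb,yyr\}$ & at least $\ceil{(n-1)/3}$, & \ref{easy} & \ref{lex}(h)\\
 & at most $2\ceil{n/5}$ if $n\ge11$ & & \\
$\{rrr,bbb,yyy\}$ & no coloring if $n\ge17$ \cite{GG} & \ref{easy} & \\ \hline
$\{rby,rrb,rry\},\{rby,rry,bby\}$ & $\Omega(\sqrt n)$, $O(\sqrt{n\log n})$ & \ref{rrb} & \ref{lex}(b,c)\\
$\{rby,rrb,bby\}$ & $\Theta(n^{2/3})$ & \ref{twothirds} & \ref{lex}(d)\\
$\{rby,rrr,bbr\}^*,\{rby,rrr,bby\}^*$ & $\Theta(n^{2/3}\log^{1/3}n)$ & \ref{gal1} & \ref{lex}(e)\\
$\{rby,rrr,rrb\}^*$ & $\Theta(n^{2/3}\log^{1/3}n)$ & \ref{gal1} & \ref{lex}(f)\\
$\{rby,rrr,bbb\}^*$ & $\Theta(n^{3/4}\sqrt{\log n})$ & \ref{gal2} & \ref{lex}(g)\\
$\{rby,rrb,bbr\}$ & $\ceil{n/2}+1$ & \ref{plusone} & \ref{two}\\ \hline
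\end{tabular}
\caption{Three patterns. Here $\varphi(n)=\ceil{3n/7}+1$ if $n\equiv2\pmod 7$, and $\varphi(n)=\ceil{3n/7}$ otherwise. The family $\{bbb,rrb,yyr\}$ appears in \cite{ASW} with red and blue exchanged.}\label{t3}
\end{table}

Theorem \ref{main} contains all the bounds tabulated in \cite{ASW}, with two corrections. For $\{rrr,bbb,rry\}$, the value given there is one too large when $n\equiv2\pmod5$, as Construction \ref{pent} shows, and one too small when $n=5,10$. For $\{rrr,bbb,yyr\}$, the upper bound fails at $n=5$, and we state it in the range $n\ge11$ in which the coloring of \cite{ASW} attains it.

The simplification is in the lower bounds. For $\{rby,rrr\}$, $\{rby,rrr,bbb\}$, $\{rrr,rrb,yyb\}$, and $\{rby,rrb,bby\}$, the proofs in \cite{ASW} find a block structure and then make the blocks equal in size. In the first three cases this takes dyadic pigeonholing and loses logarithms. Here the first two families are handled by bounding chromatic numbers. The third needs only that red balls of radius two are small, and the fourth follows by summing the bound for $\{rrb\}$ over components. Among the linear bounds, four separate case analyses now go through one observation about a monochromatic triangle, Lemma \ref{tri}.

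Section \ref{prelim} collects the tools and Section \ref{constructions} the colorings. Sections \ref{one}--\ref{three} prove the lower bounds. Section \ref{final} has two additions that are not needed for Theorem \ref{main}, and the Appendix counts the families. Logarithms are to base $2$.

\section{Related work, preliminary results, and notation}\label{prelim}

Our constructions are those of \cite{ASW}, regrouped and changed in a few places. The short arguments for Lemmas \ref{rrr}, \ref{rrb}, \ref{f}, \ref{easy}, and \ref{plusone} are essentially theirs. So are the ideas of sorting vertices by their edges to a monochromatic clique, of following the chords of a shortest odd cycle, and of recovering a blown-up $7$-cycle. Chromatic numbers in colorings without rainbow triangles were studied by Wagner \cite{W}, building on \cite{FGP}. For later work on the multicolor conjecture, see \cite{AW}.

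Given a coloring $c$ on a set $V$ of $n$ vertices, write $R$ and $B$ for its red and blue graphs. A set is \emph{$x$-free} if it spans no edge of color $x$, and $\alpha_x$ is the largest size of an $x$-free set. We abbreviate
\[
h=h_2(c)=\max\{\alpha_r,\alpha_b,\alpha_y\},
\]
and call $(\alpha_r,\alpha_b,\alpha_y)$ the \emph{profile} of $c$. Let $N_x(v)$ be the neighborhood of $v$ in color $x$, and let $N_x[v]=N_x(v)\cup\{v\}$. Thus $c$ avoids $xxz$ exactly when every $N_x(v)$ is $z$-free.

Apart from textbook facts, we use four theorems, all from papers on which \cite{ASW} also relies. The bounds on $R(4,t)$ from \cite{Bo} and on $R(C_5,K_t)$ from \cite{CLRZ} are no longer needed.

\begin{theorem}[Gallai \cite{G}]\label{gallai}
A coloring of at least two vertices that avoids $rby$ has a vertex partition into at least two nonempty parts such that any two parts are joined in a single color, and at most two colors occur between parts.
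\end{theorem}

We call such a partition a \emph{Gallai partition}.

\begin{theorem}[Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}]\label{aks}
A triangle-free graph on $n$ vertices with maximum degree at most $d$, where $d>1$, has an independent set of size $\Omega(n\log d/d)$.
\end{theorem}

\begin{theorem}[Spencer \cite{Sp}]\label{spencer}
There are graphs on $n$ vertices with no cycle of length at most $5$ and with independence number $O(n^{3/4}\log n)$.
\end{theorem}

The last theorem is a form of Kim's lower bound on $R(3,t)$ \cite{K}. It is the case of a complete host graph in \cite[Theorem 4]{GW}.

\begin{theorem}[Guo and Warnke \cite{GW}]\label{gw}
There are $\beta,C_0>0$ such that, for every $C\ge C_0$ and all large $n$, some triangle-free graph on $n$ vertices has at least $\beta a^2\sqrt{(\log n)/n}$ edges between any two disjoint sets of size $a=\ceil{C\sqrt{n\log n}}$.
\end{theorem}

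For large $k$ we fix three graphs on $k$ vertices.
\begin{itemize}
\item $T_k$ is triangle-free, and any $s_k$ of its vertices span at least $s_k\log k$ edges, where $s_k=\Theta(\sqrt{k\log k})$. In particular $\alpha(T_k)<s_k$. To obtain it, take $C\ge2/\beta$ and $s_k=2a$ in Theorem \ref{gw}.
\item $E_k$ has $\alpha(E_k),\omega(E_k)\le2\log k$, as in \cite{E}.
\item $Q_k$ has $\omega(Q_k)\le5$ and $\alpha(Q_k)\le\sqrt k$. A random graph with edge probability $p=k^{-0.45}$ will do. The expected numbers of copies of $K_6$ and of independent sets of size $t=\ceil{\sqrt k}$ are at most $k^6p^{15}$ and $(ke^{-p(t-1)/2})^t$, and both tend to $0$.
\end{itemize}

Let $\kappa(m)$ be the largest chromatic number of a triangle-free graph on at most $m$ vertices. Both parts of the next lemma use standard greedy arguments. Deleting balls is the usual method for graphs without short odd cycles \cite{EFRS,D,Sh}, and part (b) is well known \cite{EH85,PT}.

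\begin{lemma}\label{ball}
Let $m\ge2$.
\begin{itemize}
\item[(a)] If $G$ is a triangle-free graph on $n$ vertices and every ball of radius two has at most $m$ vertices, then $\alpha(G)=\Omega\big(n\sqrt{(\log m)/m}\big)$.
\item[(b)] $\kappa(m)=O\big(\sqrt{m/\log m}\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $d=\sqrt{m\log m}$. While the remaining graph has a vertex $v$ of degree at least $d$, select the neighbors of $v$ and delete the ball of radius two around $v$. The selected vertices are independent, have no neighbor in what remains, and make up at least a $d/m$ fraction of the deleted vertices. When the process stops, Theorem \ref{aks} lets us select an $\Omega(\log d/d)$ fraction of the rest. Both fractions are $\Omega(\sqrt{(\log m)/m})$.

(b) By (a), a triangle-free graph with between $m/2$ and $m$ vertices has an independent set of size $\Omega(\sqrt{m\log m})$. Removing such sets gives $\kappa(m)\le\kappa(m/2)+O(\sqrt{m/\log m})$. Now iterate.
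\end{proof}

\section{Constructions}\label{constructions}

Deleting vertices does not increase $h$, so it suffices to color at least $n$ vertices. Sizes are rounded up. In Constructions \ref{pent} and \ref{hept} we assume $n\ge5$. For $n=3,4$ the required value is $2$, and the proper $3$-edge-coloring of $K_4$, whose triangles are all rainbow, attains it.

\construction{cart}{Cartesian products, none of $rrb,bbr,bby$}
Take $m$ disjoint red copies of a graph $G$, join copies of the same vertex in blue, and color the other pairs yellow. The blue components are cliques and the red components are blue-free, so the three patterns are absent. A red edge and a blue edge that meet form a rainbow triangle, so yellow-free sets are monochromatic. The profile is therefore $(m\alpha(G),|G|,\max\{m,\omega(G)\})$.
\begin{itemize}
\item[(a)] For $G=K_m$ and $m=\ceil{\sqrt n}$ we get $h=\ceil{\sqrt n}$, and $rry$ is also absent.
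\item[(b)] For $G=K_2$ and $m=\ceil{n/2}$ we get $h=\ceil{n/2}$, and only $bbb$, $yyb$, $rby$ can occur. For the family $\{rrr,bby,yyb\}$, exchange red and yellow.
\item[(c)] For $G=T_k$, $k=n^{2/3}\log^{1/3}n$, and $m=n/k$ we get $h=O(k)$, and $rrr$ is also absent.
\end{itemize}

\construction{lex}{lexicographic products, no $rby$}
Let $G^{xz}$ give color $x$ to the edges of $G$ and color $z$ to its non-edges. It has $\alpha_x=\alpha(G)$ and $\alpha_z=\omega(G)$, and the third entry of its profile is $|G|$. Let $K_m^x$ be a clique of color $x$.

Form $c\circ c'$ by substituting a copy of $c'$ for each vertex of $c$. Profiles multiply coordinatewise. Each pattern in $c\circ c'$ occurs in $c$, occurs in $c'$, or is $xxz$ with $x$ a color of $c$ and $z$ a color of $c'$. These two rules give the following table, in which $m=\ceil{n/k}$.

\begin{center}\small
\begin{tabular}{l|l|l|l|l|l}
 & coloring & also avoids & profile at most & $k$ & bound on $h$\\ \hline\hline
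(a) & $Q_k^{yb}\circ Q_k^{yr}$ & $rrb$ & $(5k,5k,k)$ & $\sqrt n$ & $O(k)$\\
(b) & $E_k^{by}\circ K_m^r$ & $rrb,rry$ & $(k,2m\log k,2m\log k)$ & $\sqrt{n\log n}$ & $O(k)$\\
(c) & $K_m^y\circ E_k^{rb}$ & $rry,bby$ & $(2m\log k,2m\log k,k)$ & $\sqrt{n\log n}$ & $O(k)$\\
(d) & $K_k^y\circ K_k^b\circ K_k^r$ & $rrb,bby$ & $(k^2,k^2,k^2)$ & $n^{1/3}$ & $k^2$\\
(e) & $T_k^{ry}\circ K_m^b$ & $rrr,bbr,bby$ & $(ms_k,k,2m)$ & $n^{2/3}\log^{1/3}n$ & $O(k)$\\
(f) & $K_m^b\circ T_k^{ry}$ & $rrr,rrb,yyb$ & $(ms_k,k,2m)$ & $n^{2/3}\log^{1/3}n$ & $O(k)$\\
(g) & $T_k^{by}\circ T_k^{ry}$ & $rrr,bbb$ & $(ks_k,ks_k,4)$ & $\sqrt n$ & $O(n^{3/4}\sqrt{\log n})$\\
(h) & $C_5^{rb}\circ K_m^y$ & $rrr,bbb,yyr$ & $(2m,2m,5)$ & $5$ & $\max\{2m,5\}$\\ \hline
\end{tabular}
\end{center}

\construction{chrom}{$O(\sqrt{n\log n})$, none of $rrr,bbr,bby$}
Color $T_n$ red and partition it into at most $\kappa(n)$ independent sets. Make these sets blue cliques and color the other pairs yellow. A blue-free set has at most one vertex in each blue clique, and a yellow-free set meets at most two of the cliques. So the profile is at most $(s_n,\kappa(n),2s_n)$.

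\construction{split}{$O(\sqrt{n\log n})$, none of $rrr,bbb,rrb,bbr$}
Color the edges of $T_n$ red or blue by independent fair coins, and color its non-edges yellow. Every triangle has a yellow edge, so $\alpha_y\le2$. With $s=s_n$, the probability that some $s$-set is red-free or blue-free is at most $2\binom ns2^{-s\log n}\le2/s!<1$. Hence some outcome has $h<s_n$.

\construction{dist}{$2f(n)$ and $2g(n)$}
Given a triangle-free graph $G$, color the pairs at distance one red, those at distance two yellow, and the rest blue. This avoids $rrr$ and $rrb$, and has $\alpha_r=\alpha(G)$ and $\alpha_b=\omega(G^2)$. The red edges in a yellow-free set form a matching, so $\alpha_y\le2\alpha(G)$. Thus $h_2(n,\{rrr,rrb\})\le2f(n)$.

If $G$ also has no $C_5$, then it has no closed walk of length $5$, so $yyr$ is absent. A blue-free set containing $v$ lies in the union of the red-free sets $N_r(v)$ and $N_y[v]$, so $\alpha_b\le2\alpha(G)$. Thus $h_2(n,\{rrr,rrb,yyr\})\le2g(n)$, which is $O(n^{3/4}\log n)$ by Theorem \ref{spencer}.

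\construction{pent}{$\ceil{2n/5}$, none of $rrr,bbb,rry$}
For $k\in\{5,7,9\}$, color the pairs of $\mathbb Z_k$ with difference $\pm1$ red, those with difference $\pm2$ blue, and the rest yellow. The red and blue graphs are $k$-cycles, and each red neighborhood is a blue edge. The three profiles are $(2,2,5)$, $(3,3,3)$, and $(4,4,3)$.

If $n\equiv0,2,4\pmod5$, split the vertices into such pieces, at most one of them with $k\ne5$, and use yellow between pieces. Then $\alpha_r=\alpha_b=\ceil{2n/5}$, and yellow-free sets lie in one piece. So $h=\ceil{2n/5}$ unless $n\in\{5,10\}$. Deleting one vertex covers $n\equiv1,3\pmod5$. Deleting two vertices from the colorings on $7$ and $12$ vertices gives the bounds $3$ and $5$ for $n=5$ and $n=10$.

\construction{hept}{$\varphi(n)$, none of $bbb,rrb,yyr$}
Take yellow cliques $V_i$, $i\in\mathbb Z_7$. Join $V_i$ to $V_{i\pm1}$ in red, to $V_{i\pm2}$ in yellow, and to $V_{i\pm3}$ in blue. Looking at the three neighborhoods of a vertex shows that the three patterns are absent. When each $|V_i|=1$, so is $bby$. Each color forms a $7$-cycle on the indices. Hence $\alpha_y\le3$, and each blue-free or red-free set lies in one of the sets
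\begin{equation}\label{triples}
U_i=V_i\cup V_{i+1}\cup V_{i+2},\qquad W_i=V_i\cup V_{i+2}\cup V_{i+4}.
\end{equation}
Write $n=7q+t$ with $0\le t\le6$. Give $q+1$ vertices to the first $t$ of $V_0,V_1,V_3,V_4,V_2,V_5$, and $q$ to the other classes. No set in \eqref{triples} uses three of the indices $0,1,3,4$. So for $t=0,\dots,6$ these sets have at most $3q$ plus $0,1,2,2,2,3,3$ vertices, which is $\varphi(n)$.

\construction{two}{$\ceil{n/2}+1$, none of $rby,rrb,bbr$}
Join a red clique of size $\ceil{n/2}$ to a blue clique of size $\floor{n/2}$ by yellow edges. The profile is $(\floor{n/2}+1,\ceil{n/2}+1,\ceil{n/2})$.

\section{Forbidding one pattern}\label{one}

From now on $c$ is a coloring of $K_n$ with vertex set $V$, and $h=h_2(c)$.

\begin{lemma}\label{rrr}
If $c$ avoids $rrr$, then $h=\Omega(\sqrt{n\log n})$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{ball}(a) to $R$ with $m=n$.
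\end{proof}

\begin{lemma}\label{rrb}
If $c$ avoids $rrb$, then $\alpha_r\alpha_b\ge n$. In particular $h\ge\ceil{\sqrt n}$.
\end{lemma}
\begin{proof}
As $v$ runs over a maximal red-free set, the blue-free sets $N_r[v]$ cover $V$.
\end{proof}

\section{Forbidding two patterns}

\begin{lemma}\label{f}
If $c$ avoids $rrr$ and $rrb$, then $h\ge f(n)$.
\end{lemma}
\begin{proof}
The graph $R$ is triangle-free, its independent sets are red-free, and the cliques of $R^2$ are blue-free.
\end{proof}

\begin{lemma}\label{gal1}
If $c$ avoids $rby$ and $rrr$, then $h=\Omega(n^{2/3}\log^{1/3}n)$.
\end{lemma}
\begin{proof}
Take a Gallai partition of a component of $R$ with at least two vertices. Each part is joined in red to another part, so it is red-free. Choosing one vertex from each part gives a two-colored set, so there are at most $h$ parts. The component is thus a blow-up of a triangle-free graph on at most $h$ vertices. Hence $\chi(R)\le\kappa(h)$, and Lemma \ref{ball}(b) gives
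\[
n\le\alpha_r\,\chi(R)=O\big(h^{3/2}/\sqrt{\log h}\big).
\]
This forces $\log h=\Omega(\log n)$, and the bound follows.
\end{proof}

\section{Forbidding three patterns}\label{three}

\subsection{$\h$ contains no rainbow pattern}

\begin{lemma}\label{local}
If $c$ avoids $rrr$, $rrb$, and $yyz$ for some color $z$, then $h=\Omega(n^{2/3}\log^{1/3}n)$.
\end{lemma}
\begin{proof}
Vertices at distance two in $R$ are joined in yellow. So the ball of radius two around $v$ in $R$ lies in $N_r[v]\cup N_y(v)$. The first set is blue-free and the second is $z$-free, so the ball has at most $2h$ vertices. Lemma \ref{ball}(a) gives $h\ge\alpha_r=\Omega(n\sqrt{(\log h)/h})$, and again $n=O(h^{3/2}/\sqrt{\log h})$.
\end{proof}

The linear bounds rest on the next two lemmas.

\begin{lemma}\label{tri}
Suppose that $c$ avoids $rrb$, $yyr$, and $bbz$ for some color $z$. If $c$ has a red triangle, then $h\ge n/2$.
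\end{lemma}
\begin{proof}
A vertex outside the triangle sends it at most one yellow edge, and does not send it both red and blue. So every vertex of $V$ has two red neighbors or two blue neighbors in the triangle. Any two vertices of the first kind have a common red neighbor, and any two of the second kind have a common blue neighbor. Thus $V$ is the union of a blue-free set and a $z$-free set.
\end{proof}

A shortest red odd cycle has no red chord. We index the vertices of a cycle modulo its length.

\begin{lemma}\label{cyc}
Suppose that $c$ avoids $rrr$, $rrb$, and $yyr$. If $v_0\dots v_{k-1}$ is a shortest red odd cycle, then each $v_iv_{i+2}$ is yellow, each $v_iv_{i+3}$ is blue, and $k\ge7$. In particular $h\ge g(n)$.
\end{lemma}
\begin{proof}
Since $k\ge5$, both pairs are chords. Avoiding $rrb$ makes the first yellow, and avoiding $yyr$ then makes the second blue. If $k=5$, the edge $v_0v_3=v_3v_5$ would have both colors.
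\end{proof}

\begin{lemma}\label{half}
We have $h\ge n/2$ if $c$ avoids one of the following families, provided that $n\ne7$ in the last case:
\begin{gather*}
\text{\rm(a) }\{rrr,rrb,rry\},\qquad\text{\rm(b) }\{rrr,bbr,yyr\},\qquad\text{\rm(c) }\{rrb,bbr,yyr\},\\
\text{\rm(d) }\{rrr,bby,yyb\},\qquad\text{\rm(e) }\{rrb,bby,yyr\}.
\end{gather*}
\end{lemma}
\begin{proof}
Suppose that $h<n/2$. Then $R$ is not bipartite. Let $v_0\dots v_{k-1}$ be a shortest red odd cycle.

(a) Here $R$ is a matching, a contradiction.

(b) We have $k\ge5$. The chords $v_iv_{i+2},v_iv_{i+3},\dots,v_iv_{i-2}$ alternate between blue and yellow, and their number $k-3$ is even. So $v_{i-2}v_i$ and $v_iv_{i+2}$ have different colors for every $i$. Two colors then alternate around the odd cycle $v_0v_2v_4\dots$, which is impossible.

(c) Lemma \ref{tri} excludes red triangles, so (b) applies.

(d) Red-free sets are monochromatic, since a blue edge and a yellow edge that meet form a rainbow triangle. Hence $N_r[v]$ is two-colored for every $v$, as are $N_b[v]$ and $N_y[v]$. These three sizes sum to $n+2$ and each is less than $n/2$, so each is at least $3$. In particular $v$ has a yellow neighbor. That neighbor is red to all of $N_b(v)$, so $N_b[v]$ is red-free, and hence a blue clique. Thus $c$ avoids $bbr$ and has a blue triangle. This contradicts Lemma \ref{tri} with red and blue exchanged.

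(e) The family is invariant under $r\to b\to y\to r$, so Lemma \ref{tri} excludes all monochromatic triangles. Each $N_x(v)$ is then a monochromatic clique, so it has at most two vertices, and $n\le7$. Lemma \ref{cyc} gives $n\ge k\ge7$. Hence $n=7$.
\end{proof}

\begin{lemma}\label{seven}
If $n\ge3$ and $c$ avoids $bbb$, $rrb$, and $yyr$, then $h\ge\varphi(n)$.
\end{lemma}
\begin{proof}
Since $\varphi(n)\le\ceil{n/2}$, we may assume $h<n/2$. Then $R$ is not bipartite, and it is triangle-free by Lemma \ref{tri}. So Lemma \ref{cyc} applies to a shortest red odd cycle $C=v_0\dots v_{k-1}$.

First, $k=7$. If $v_0v_j$ is blue and $3\le j\le k-5$, then $v_0v_{j+3}$ is yellow (no $bbb$), and so $v_0v_{j+2}$ is blue (no $yyr$). For $k\ge9$, applying this to $j=3,5,\dots,k-6$ would make the blue edge $v_0v_{k-3}$ yellow.

Next, every vertex $u$ is red to both $v_{i-1}$ and $v_{i+1}$ for some $i$. This is clear on $C$, so let $u\notin C$. The red and blue edges on the vertices of $C$ form $7$-cycles, so any four of these vertices span both colors. Hence $u$ has at most three yellow and three blue neighbors on $C$, and we may assume that $uv_0$ is red. Then the edges $uv_{\pm1}$ are yellow, so the edges $uv_{\pm2}$ are not. They are not both blue, because $v_2v_{-2}$ is blue. So one of them is red, as required.

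Put each vertex in one class $V_i$ for such an $i$; in particular $v_i\in V_i$. If $j-i\in\{2,3\}$, replacing $v_i$ and $v_j$ by any vertices of $V_i$ and $V_j$ gives another red $7$-cycle. By Lemma \ref{cyc}, $V_i$ is therefore yellow to $V_{i+2}$ and blue to $V_{i+3}$. Also $V_i\subseteq N_r(v_{i+1})$ is a yellow clique, and $V_i\cup V_{i+1}\subseteq N_b(v_{i+4})$ is blue-free. So the sets $U_i$ in \eqref{triples} are blue-free and the sets $W_i$ are red-free. Summing the sizes of the $U_i$ gives $7h\ge3n$.

It remains to exclude $n=7q+2$ and $h=3q+1$. In that case $|V_i|=n-|U_{i+1}|-|U_{i+4}|\ge q$ for all $i$. The two surplus vertices lie in at most two classes, and any two classes lie in a common set from \eqref{triples}. That set has $3q+2$ vertices, a contradiction.
\end{proof}

\begin{lemma}\label{easy}
Suppose that $c$ avoids $rrr$ and $bbb$. If it also avoids $yyr$, then $h\ge(n-1)/3$. If it also avoids $yyy$, then $n\le16$. If it also avoids $rry$, then $h\ge2n/5$, with strict inequality for $n=5,10$.
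\end{lemma}
\begin{proof}
In the first two cases, the three neighborhoods of a vertex are two-colored. In the second case each has at most five vertices, since $R(3,3)=6$.

In the third case red neighborhoods are blue cliques, so $R$ has maximum degree at most two. Its components are paths and cycles of length at least four. Thus $\alpha_r\ge2n/5$, with equality only if every component is a $5$-cycle. The chords of a red $5$-cycle are blue, so in that event $h\ge5$.
\end{proof}

\subsection{$\h$ contains the rainbow pattern}

The next two proofs work in the components of $R\cup B$. All edges between components are yellow. So red-free sets from different components have a red-free union, and the same holds for blue.

\begin{lemma}\label{twothirds}
If $c$ avoids $rby$, $rrb$, and $bby$, then $h\ge n^{2/3}$.
\end{lemma}
\begin{proof}
Since $rby$ and $rrb$ are absent, the two ends of a red edge have the same blue neighbors. Suppose that a component $U$ of $R\cup B$ spans both blue and yellow. By connectivity, every vertex of $U$ has a blue neighbor, and $R\cup B$ has a path $uvw$ in $U$ with $uw$ yellow. Avoiding $rby$ and $bby$ makes $uv$ and $vw$ red. A blue neighbor of $v$ then forms $bby$ with $u$ and $w$, a contradiction.

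So each component $U$ is two-colored, and $|U|\le h$. Applying Lemma \ref{rrb} in each component,
\[
2h\ge\alpha_r+\alpha_b=\sum_U\big(\alpha_r(U)+\alpha_b(U)\big)\ge\sum_U2\sqrt{|U|}\ge\frac{2n}{\sqrt h}.\qedhere
\]
\end{proof}

\begin{lemma}\label{gal2}
If $c$ avoids $rby$, $rrr$, and $bbb$, then $h=\Omega(n^{3/4}\sqrt{\log n})$.
\end{lemma}
\begin{proof}
Let $t=\max\{5,\kappa(\sqrt n)\}=O(n^{1/4}/\sqrt{\log n})$. We cover $V$ by $t$ red-free and $t$ blue-free sets, which gives $h\ge n/(2t)$. It suffices to do this in each component of $R\cup B$ with at least two vertices.

Take a Gallai partition of the component. Each part is joined to another in red or in blue, and is accordingly red-free or blue-free. If yellow does not occur between parts, there are at most five parts, as $R(3,3)=6$, and we are done. Otherwise we may assume by symmetry that red does not occur between parts. Then every part is blue-free.

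At most $\sqrt n$ parts have size greater than $\sqrt n$. On their union, $B$ is a blow-up of a triangle-free graph on at most $\sqrt n$ vertices, so $t$ blue-free sets cover them. On the union of the other parts, each component of $R$ has at most $\sqrt n$ vertices, so $t$ red-free sets cover them.
\end{proof}

\begin{lemma}\label{plusone}
If $n\ge2$ and $c$ avoids $rby$, $rrb$, and $bbr$, then $h\ge\ceil{n/2}+1$.
\end{lemma}
\begin{proof}
No vertex meets both a red and a blue edge. So some $\ceil{n/2}$ vertices all miss the same one of these colors. Together with any further vertex, they form a two-colored set.
\end{proof}

With the count in the Appendix, this completes the proof of Theorem \ref{main}.

\section{Final remarks}\label{final}

Table \ref{t3} leaves the order of magnitude open for four families. Two of these gaps are easy to close.

\begin{proposition}
If $\h$ is $\{rby,rry,bby\}$ or $\{rby,rrb,rry\}$, then $h_2(n,\h)=\Theta(\sqrt{n\log n})$.
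\end{proposition}
\begin{proof}
We must show that $n=O(h^2/\log h)$. By \cite{ES}, every graph on $j$ vertices has $\alpha+\omega\ge\log(2j)$. For the first family, each component $U$ of $R\cup B$ is yellow-free. So $|U|\le h$, and $2h\ge\sum_U\log(2|U|)\ge n\log(2h)/h$.

For the second family, the red components are cliques, and any two are joined in a single color. Let their sizes be $w_1\ge\dots\ge w_k$, where $k=\alpha_r\le h$. Among the first $j$, at least $\frac12\log(2j)$ are pairwise joined in the same color, so $w_j\le2h/\log(2j)$. Now sum over $j$.
\end{proof}

For $\{rrr,rrb,bby\}$, the authors of \cite{ASW} expected the exponent to be $2/3$. It is in fact $1/2$.

\begin{proposition}
$h_2(n,\{rrr,rrb,bbr,bby\})=O(\sqrt n\log^{9/2}n)$.
\end{proposition}
\begin{proof}
Put $s=s_n$ and $\ell=\ceil{\log n}$. All degrees in $T_n$ are less than $s$. Label the vertices independently and uniformly from $\{1,\dots,s\}$. The probability that some vertex has $\ell$ neighbors with a common label is at most $ns/\ell!=o(1)$, so fix a labeling in which none does. Color the pairs with equal labels blue, and let $T'$ consist of the edges of $T_n$ that are not blue.

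Say that edges $uv,uw$ of $T'$ \emph{conflict} if $vw$ is blue. Each edge conflicts with fewer than $2\ell$ others. Mark the edges of $T'$ independently with probability $1/(2\ell)$. Color red each marked edge that conflicts with no marked edge, and color all remaining pairs yellow. The four patterns are absent, and $\alpha_b\le s$. As in Construction \ref{dist}, $\alpha_y\le2\alpha_r$.

Let $q=Cs\ell^4$ for a large integer constant $C$. By Tur\'an's theorem, any $q$ vertices span $\Omega(q^2/s)$ edges of $T_n$, of which at most $q\ell$ are blue. Among the others, greedily choose $\Omega(q^2/(s\ell^2))$ at pairwise distance at least three in the conflict graph. These edges are red independently, each with probability $\Omega(1/\ell)$. So the set is red-free with probability $\exp(-\Omega(Cq\ell))<n^{-q}$, and some outcome has $\alpha_r<q$.
\end{proof}

The only exponent left undetermined here is that of $\{rrr,rrb,yyr\}$. As shown in \cite{ASW}, finding it amounts to estimating the Ramsey number $R(\{C_3,C_5\},K_t)$.

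\section*{Appendix}

Represent the pattern $xxz$ by an arc from $x$ to $z$, which is a loop if $x=z$. A family then consists of a digraph on $\{r,b,y\}$, possibly together with $rby$. A transposition of the colors fixes one of the nine arcs and has four orbits of size two. A cyclic permutation has three orbits of size three. By Burnside's lemma, the numbers of digraphs with $0,1,2,3$ arcs, up to isomorphism, are
\[
1,\qquad\frac{9+3}{6}=2,\qquad\frac{36+3\cdot4}{6}=8,\qquad\frac{84+3\cdot4+2\cdot3}{6}=17.
\]
So there are $2+1$, $8+2$, and $17+8$ inequivalent families of one, two, and three patterns. The tables contain exactly these numbers of families, and comparing their digraphs shows that no two are equivalent.

\end{document}
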